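# A determinant formula for Bernstein-type vertex operators on Macdonald functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrell and Goulden gave an explicit formula for Bernstein's vertex operator acting on an arbitrary Schur function. We solve the same problem for a three-parameter family of vertex operators acting on an arbitrary Macdonald function: each coefficient is an explicit product times one explicit determinant. The family contains Bernstein's operator, Jing's $(q,t)$ vertex operator, the Carlsson–Nekrasov–Okounkov operator and the Ding–Iohara current. For Hall–Littlewood functions we obtain a product over columns, which gives a closed expansion of $Q_{(n,\lambda)}$ for every integer $n$. We also compute the dual Bernstein operator and write the Plücker relations of the KP hierarchy in Macdonald coordinates.

## 1. Introduction

We follow the notation of Macdonald [M]. The Macdonald functions $P_\lambda,Q_\lambda$ become Schur functions at $q=t$ and Hall–Littlewood functions at $q=0$. Consider operators of the form

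$$
V(z)=\exp\Big(\sum_{k\ge1}\xi_k\frac{p_kz^k}{k}\Big)\exp\Big(-\sum_{k\ge1}\zeta_kz^{-k}\frac{\partial}{\partial p_k}\Big).
$$

Bernstein's operator $B(z)$ has $\xi_k=\zeta_k=1$. The main theorem of Carrell and Goulden [CG] is

$$
B(z)s_\lambda=\sum_{i\ge1}(-1)^{\lambda'_i}z^{|\lambda^{(i)}|-|\lambda|}s_{\lambda^{(i)}},\tag{1}
$$

where $\lambda^{(i)}$ has column lengths $\lambda'_1+1,\dots,\lambda'_{i-1}+1,\lambda'_{i+1},\lambda'_{i+2},\dots$.

From now on $u,v,w$ are indeterminates and

$$
\xi_k=\frac{1-u^k+(1-t^k)w^k}{1-q^k},\qquad
\zeta_k=\frac{(q/u)^k-t^k+(1-q^k)v^k}{1-t^k}.
$$

This family contains the following operators.

| $(u,v,w)$ | $\xi_k$ | $\zeta_k$ | Operator |
|---|---|---|---|
| $(q,0,0)$ | $1$ | $1$ | Bernstein's $B(z)$ |
| $(1,1,1)$ | $\frac{1-t^k}{1-q^k}$ | $1$ | Jing's $(q,t)$ operator [J2] |
| $(t,1,0)$, with $q=0$ | $1-t^k$ | $1$ | Jing's Hall–Littlewood operator $H(z)$ [J1] |
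| $(1/t,1,q/t)$ | $1-t^{-k}$ | $1-q^k$ | Ding–Iohara current |

Up to a change of variables, the modes of the last operator are the operators $D_k$ of [GHT]. Our problem is to find the coefficients $M_{\lambda\mu}$ in

$$
V(z)Q_\lambda=\sum_\mu z^{|\mu|-|\lambda|}M_{\lambda\mu}Q_\mu .
$$

### 1.1. Previous results

Hird, Jing and Stitzinger [HJS1, HJS2] extended (1) to compositions and to Schur $Q$-functions, the case $q=0$, $t=-1$.

For general $t$, the coefficient of $z^n$ in $H(z)Q_\lambda$ is the Hall–Littlewood function $Q_{(n,\lambda)}$. Its expansion is classical when $\lambda$ has one row [M, III.2, Ex. 2]. For general $\lambda$, Jing and Liu [JL, §3] express it as a sum over sequences of two-row straightening moves.

For general $q,t$, the strongest closed formula I know is the case $v=w=0$. It is an identity of Warnaar [W], which appears in operator form in [AFHKSY] and [CNO]. It says that $M_{\lambda\mu}|_{v=w=0}$ equals

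$$
N_{\lambda\mu}(u)=t^{\sum_j\binom{\mu'_j-\lambda'_j}{2}}
\prod_{(i,j)\in\mu}\frac{1-uq^{\mu_i-j}t^{\lambda'_j-i+1}}{1-q^{\mu_i-j}t^{\mu'_j-i+1}}
\prod_{(i,j)\in\lambda}\frac{1-u^{-1}q^{\lambda_i-j+1}t^{\mu'_j-i}}{1-q^{\lambda_i-j+1}t^{\lambda'_j-i}}.\tag{2}
$$

Here $\binom r2=r(r-1)/2$ for all $r\in\mathbb Z$. This covers the first line of the table, but not the other three. For the modes of the Ding–Iohara current there are formulas as sums over standard tableaux [N].

### 1.2. New results

Write $\Delta(z_1,\dots,z_r)=\prod_{i<j}(z_j-z_i)$.

**Theorem 1.** Let $\lambda,\mu$ be partitions, and choose $n\ge\max(\ell(\lambda),\ell(\mu))$ and $m\ge\mu_1$. For $1\le i\le n$ and $1\le j\le m$ put

$$
x_i=q^{\lambda_i}t^{n-i},\qquad y_j=uq^{j-1}t^{n-\mu'_j},\qquad L=uq^mt^n,
$$

$$
\alpha_i=\frac{1-x_i}{t(1-x_i/L)}\prod_{j=1}^m\frac{y_j-x_i/q}{y_j-x_i/t},\qquad
\beta_j=\frac{t(1-qy_j/L)}{1-ty_j}\prod_{i=1}^n\frac{ty_j-x_i}{qy_j-x_i}.
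$$

Then

$$
M_{\lambda\mu}=\frac{N_{\lambda\mu}(u)}{\Delta(x_1,\dots,x_n,y_1,\dots,y_m)}\;
\det\begin{pmatrix}x_i^k-v\alpha_i\,(x_i/t)^k\\[3pt] y_j^k-w\beta_j\,(qy_j)^k\end{pmatrix}.\tag{3}
$$

The matrix has $n$ rows of the first kind, $m$ rows of the second kind, and columns $k=0,\dots,n+m-1$.

By its definition, $M_{\lambda\mu}$ is a Laurent polynomial in $u$. So the apparent poles of (3) at nonzero values of $u$ are removable. Special values such as $u=1$ are to be substituted after cancelling common factors.

For Hall–Littlewood functions there is a formula with no determinant and no removable poles. Let ${a\brack k}$ be the Gaussian binomial coefficient in $t$, and put

$$
a_j=\lambda'_j-\lambda'_{j+1},\qquad b_j=\mu'_j-\mu'_{j+1},\qquad d_j=\lambda'_j-\mu'_j .
$$

**Theorem 2.** Let $q=w=0$.

(a) For all $u,v$,

$$
M_{\lambda\mu}=\prod_{j\ge1}\ \sum_{k=0}^{a_j}(-v)^kt^{\binom{d_j-k+1}{2}}{a_j\brack k}\frac{(ut^{d_j-k+1};t)_{b_j}}{(t;t)_{b_j}}.
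$$

(b) For Jing's operator,

$$
H(z)Q_\lambda=\sum_{i\ge1}\sum_\mu z^{|\mu|-|\lambda|}\prod_{j\ge i}F(a_j,d_j,d_{j+1})\;Q_\mu .
$$

The inner sum is over partitions $\mu$ with $\mu'_j=\lambda'_j+1$ for $j<i$ and $\mu'_j\le\lambda'_j$ for $j\ge i$, and

$$
F(a,d,e)=\sum_{r=\max(0,d-a)}^{\min(d,e)}t^{\binom{r+1}2+(r+1)(a-d+r)}{a\brack d-r}{e+1\brack r+1}\prod_{s=r+1}^{d}(t^s-1).
$$

Every coefficient in this expansion is positive for real $t>1$, so every listed $\mu$ occurs.

At $t=0$ a summand of $F$ vanishes unless $r=0$ and $a=d$. Thus $F(a,d,e)=(-1)^d\delta_{a,d}$. Only $\mu=\lambda^{(i)}$ survives, with sign $(-1)^{\lambda'_i}$, and we recover (1).

For example, take $\lambda=(4,3)$ and $\mu=(3,2,2)$, so that $i=3$. The coefficient of $Q_{(3,2,2)}$ in $Q_{(0,4,3)}$ is

$$
F(1,1,1)\,F(1,1,0)=(t^3+t^2-1)(t-1).
$$

In particular, no pure product of binomials like (2) can describe $H(z)$.

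The KP hierarchy also involves the dual operator $B^*(z)$, which has $\xi_k=\zeta_k=-1$. Following [CG], call a square of $\rho=\lambda\cap\mu$ *ambiguous* if it is last in its row of $\lambda$ and last in its column of $\mu$. For a square $\sigma=(i,j)$ put $\chi_\sigma=q^jt^{-i}$. Put $\pi_\nu=\psi_{\mu/\nu}\psi'_{\lambda/\nu}$, where $\psi,\psi'$ are the Pieri coefficients recalled in (5) below.

**Theorem 3.** We have $B^*(z)P_\mu=\sum_\lambda z^{|\lambda|-|\mu|}D_{\lambda\mu}P_\lambda$, where $D_{\lambda\mu}=0$ unless $\lambda/\rho$ is a vertical strip and $\mu/\rho$ is a horizontal strip. In that case

$$
D_{\lambda\mu}=(-1)^{|\lambda/\rho|}\,\pi_\rho\,
\det\Big(\delta_{\sigma\sigma'}-\frac{\pi_{\rho\setminus\sigma}}{\pi_\rho}\cdot\frac{(t-q)\chi_\sigma}{t\chi_\sigma-q\chi_{\sigma'}}\Big)_{\sigma,\sigma'\ \mathrm{ambiguous}} .
$$

At $q=t$ the matrix is zero, so $D_{\lambda\mu}$ vanishes whenever there is an ambiguous square. This is the cancellation lemma of [CG].

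**Corollary 4.** A series $\tau=\sum_\lambda f_\lambda P_\lambda$ is a KP $\tau$-function if and only if, for all partitions $\gamma,\theta$,

$$
\sum_{|\lambda|+|\mu|=|\gamma|+|\theta|+1}\langle P_\lambda,P_\lambda\rangle_{q,t}\,N_{\lambda\gamma}(q)\,D_{\theta\mu}\,f_\lambda f_\mu=0 .
$$

At $q=t$ these are the Plücker relations in the form given in [CG].

**Method and related work.** Apart from standard facts, the only input is Warnaar's identity. We compose it with a Pieri operator on each side, which produces a coupled sum over two strips. Identity (12) below turns that sum into a single determinant.

Summing over one strip by expanding a Vandermonde determinant goes back to Macdonald [M, VI.3]. Determinants of that kind occur in Lassalle and Schlosser's inversion of the Pieri formula [LS]. The case $u=1$ of Theorem 2(a), where the operator has no creation part, is a principal specialization of a skew Hall–Littlewood function. An explicit formula for that case is due to Van Peski [VP].

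## 2. Tools

Define $(a)_r=(a;q)_r$ for all $r\in\mathbb Z$ by $(a)_0=1$ and $(a)_{r+1}=(1-aq^r)(a)_r$. Put $(a)_\lambda=\prod_i(at^{1-i})_{\lambda_i}$ and $\mathsf n(\lambda)=\sum_i(i-1)\lambda_i$. With $a(s),l(s)$ the arm and leg of $s$ in $\lambda$, put

$$
c_\lambda=\prod_{s\in\lambda}(1-q^{a(s)}t^{l(s)+1}),\qquad
c'_\lambda=\prod_{s\in\lambda}(1-q^{a(s)+1}t^{l(s)}),
$$

$$
b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad b_\lambda(s)=b(a(s),l(s)).
$$

We use plethystic notation, so that $p_k[\frac{a-b}{1-t}]=\frac{a^k-b^k}{1-t^k}$. The operators

$$
\Gamma_+[A]=\exp\sum_k\frac{1-t^k}{1-q^k}\frac{p_k[A]\,p_k}{k},\qquad
\Gamma_-[A]=\exp\sum_kp_k[A]\frac{\partial}{\partial p_k}
$$

are adjoint for Macdonald's scalar product, and $\Gamma_-[A]f=f[X+A]$. By [M, VI.7],

$$
\Gamma_+[A]Q_\nu=\sum_\mu P_{\mu/\nu}[A]\,Q_\mu,\qquad
\Gamma_-[A]Q_\lambda=\sum_\nu Q_{\lambda/\nu}[A]\,Q_\nu .
$$

**Pieri rules.** By [M, VI (6.24)],

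$$
\Gamma_+[w]Q_\kappa=\sum_\mu w^{|\mu/\kappa|}\psi_{\mu/\kappa}Q_\mu,\qquad
\Gamma_-\Big[\frac{(q-1)v}{1-t}\Big]Q_\lambda=\sum_\nu(-v)^{|\lambda/\nu|}\psi'_{\lambda/\nu}Q_\nu .\tag{4}
$$

The second operator is the adjoint of multiplication by $\sum_k(-v)^ke_k$. The sums are over horizontal strips $\mu/\kappa$ and vertical strips $\lambda/\nu$, and

$$
\psi_{\mu/\kappa}=\prod_{\substack{s=(i,j)\in\mu\\ \kappa'_j=\mu'_j}}\frac{b_\kappa(s)}{b_\mu(s)},\qquad
\psi'_{\lambda/\nu}=\prod_{\substack{s=(i,j)\in\lambda\\ \nu_i=\lambda_i}}\frac{b_\lambda(s)}{b_\nu(s)}.\tag{5}
$$

We have $\psi_{\mu/\kappa}(q,t)=\psi'_{\mu'/\kappa'}(t,q)$ and $c_\mu(q,t)=c'_{\mu'}(t,q)$.

**Warnaar's identity.** For $n\ge\max(\ell(\lambda),\ell(\mu))$, [W, Theorem 2.4] and the principal specialization formula [M, VI (6.17)] give

$$
\begin{aligned}
&\sum_\nu P_{\mu/\nu}\Big[\frac{1-u}{1-t}\Big]Q_{\lambda/\nu}\Big[\frac{t-q/u}{1-t}\Big]\\
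&\quad=t^{|\lambda|-n|\mu|+\mathsf n(\lambda)+\mathsf n(\mu)}\,\frac{(ut^n)_\mu\,(qt^{n-1}/u)_\lambda}{c_\mu c'_\lambda}
\prod_{i,h=1}^n\frac{(qt^{h-i-1}/u)_{\lambda_i-\mu_h}}{(qt^{h-i}/u)_{\lambda_i-\mu_h}}.
\end{aligned}\tag{6}
$$

The right side equals $N_{\lambda\mu}(u)$. To see this, write the $(i,h)$ factor as

$$
\prod_{\mu_h<j\le\lambda_i}\frac{1-u^{-1}q^{\lambda_i-j+1}t^{h-i-1}}{1-u^{-1}q^{\lambda_i-j+1}t^{h-i}}
\prod_{\lambda_i<j\le\mu_h}t\,\frac{1-uq^{\mu_h-j}t^{i-h}}{1-uq^{\mu_h-j}t^{i-h+1}} .
$$

For fixed $(i,j)\in\lambda$, the first product telescopes over $\mu'_j<h\le n$. For fixed $(h,j)\in\mu$, the second telescopes over $\lambda'_j<i\le n$. The remaining denominators cancel $(qt^{n-1}/u)_\lambda(ut^n)_\mu$, and the remaining numerators are those of (2). The total exponent of $t$ is

$$
|\lambda|+\mathsf n(\lambda)+\mathsf n(\mu)-\sum_j\lambda'_j\mu'_j=\sum_j\binom{\mu'_j-\lambda'_j}2 .
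$$

Our operator factors as

$$
V(z)=\Gamma_+[wz]\;\Gamma_+\Big[z\frac{1-u}{1-t}\Big]\,\Gamma_-\Big[\frac{t-q/u}{z(1-t)}\Big]\;\Gamma_-\Big[\frac{(q-1)v}{z(1-t)}\Big].
$$

Hence (4) and (6) give

$$
M_{\lambda\mu}=\sum_{\nu,\kappa}(-v)^{|\lambda/\nu|}w^{|\mu/\kappa|}\,\psi'_{\lambda/\nu}\,\psi_{\mu/\kappa}\,N_{\nu\kappa}(u),\tag{7}
$$

summed over vertical strips $\lambda/\nu$ and horizontal strips $\mu/\kappa$.

## 3. Proof of Theorem 1

### Step 1. Rows of $\lambda$ against columns of $\mu$

Put $\mu_0=m$ and $\mu_{n+1}=0$. For each $i$,

$$
\begin{aligned}
(qt^{n-i}/u)_{\lambda_i}\prod_{h=1}^n\frac{(qt^{h-i-1}/u)_{\lambda_i-\mu_h}}{(qt^{h-i}/u)_{\lambda_i-\mu_h}}
&=(qt^{-i}/u)_{\lambda_i-m}\prod_{h=0}^n\frac{(qt^{h-i}/u)_{\lambda_i-\mu_{h+1}}}{(qt^{h-i}/u)_{\lambda_i-\mu_h}}\\
&=(qt^{-i}/u)_{\lambda_i-m}\prod_{j=1}^m\big(1-u^{-1}q^{\lambda_i-j+1}t^{\mu'_j-i}\big),
\end{aligned}
$$

because $\mu_{h+1}<j\le\mu_h$ is equivalent to $\mu'_j=h$. So (6) becomes

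$$
N_{\lambda\mu}(u)=G_\lambda K_\mu\prod_{i=1}^n\prod_{j=1}^m(1-x_i/y_j),\tag{8}
$$

where

$$
G_\lambda=\frac{t^{|\lambda|+\mathsf n(\lambda)}}{c'_\lambda}\prod_{i=1}^n(qt^{-i}/u)_{\lambda_i-m},\qquad
K_\mu=\frac1{c_\mu}\prod_{(i,j)\in\mu}(t^{i-1-n}-uq^{j-1}).
$$

The same $n,m$ can be used for every pair $(\nu,\kappa)$ in (7).

### Step 2. Removing a vertical strip

For $I\subseteq\{1,\dots,n\}$, obtain $\nu$ from $\lambda$ by subtracting $1$ from the parts indexed by $I$. Obtain $x^I$ from $x$ by replacing $x_i$ with $x_i/t$ for $i\in I$.

**Lemma 5.** If $\nu$ is a partition, then

$$
\psi'_{\lambda/\nu}\frac{c'_\lambda}{c'_\nu}=\frac{\Delta(x^I)}{\Delta(x)}\prod_{i\in I}t^{i-1}(1-x_i).\tag{9}
$$

Otherwise the right side is zero.

*Proof.* We use the standard row forms (see [W, §2.1] and [M, VI.6])

$$
c'_\lambda=(qt^{n-1})_\lambda\prod_{i<h}\frac{(qt^{h-i-1})_{\lambda_i-\lambda_h}}{(qt^{h-i})_{\lambda_i-\lambda_h}},\qquad
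\psi'_{\lambda/\nu}=\prod_{\substack{i<h\\ i\notin I,\ h\in I}}\frac{(x_h-qx_i/t)(x_h-tx_i)}{(x_h-qx_i)(x_h-x_i)}.
$$

The ratio $(qt^{n-1})_\lambda/(qt^{n-1})_\nu$ is $\prod_{i\in I}(1-x_i)$. The contribution of a pair $i<h$ to the left side of (9) is:

- $(x_h-x_i/t)/(x_h-x_i)$ if $i\in I$ and $h\notin I$;
- $(x_h-tx_i)/(x_h-x_i)$ if $i\notin I$ and $h\in I$;
- $1$ otherwise.

In every case this is $(x^I_h-x^I_i)/(x_h-x_i)$, multiplied by $t$ if $h\in I$. This proves (9).

Suppose $\nu$ is not a partition. Then either $\lambda_i=\lambda_{i+1}$ for some $i<n$ with $i\in I$ and $i+1\notin I$, or else $n\in I$ and $\lambda_n=0$. In the first case $x^I_i=x^I_{i+1}$, and in the second $x_n=1$. ∎

Since $(qt^{-i}/u)_{\lambda_i-m}/(qt^{-i}/u)_{\lambda_i-m-1}=1-x_i/L$, the lemma gives

$$
\psi'_{\lambda/\nu}\frac{G_\nu}{G_\lambda}=\frac{\Delta(x^I)}{\Delta(x)}\prod_{i\in I}\frac{1-x_i}{t(1-x_i/L)}.\tag{10}
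$$

### Step 3. Removing a horizontal strip

For $J\subseteq\{1,\dots,m\}$, obtain $\kappa'$ from $\mu'$ by subtracting $1$ from the parts indexed by $J$. Obtain $y^J$ from $y$ by replacing $y_j$ with $qy_j$ for $j\in J$.

Apply Lemma 5 to $\mu'$ with $q$ and $t$ interchanged. Its variables are now

$$
\eta_j=t^{\mu'_j}q^{m-j}=L/(qy_j).
$$

The shift $\eta_j\mapsto\eta_j/q$ is the shift $y_j\mapsto qy_j$. Also $\Delta(\eta)$ equals $\Delta(y)\prod_jy_j^{1-m}$ up to a factor unaffected by these shifts. Thus

$$
\psi_{\mu/\kappa}\frac{c_\mu}{c_\kappa}=\frac{\Delta(y^J)}{\Delta(y)}\prod_{j\in J}q^{j-m}(1-\eta_j).
$$

The removed square $(\mu'_j,j)$ contributes $t^{\mu'_j-1-n}(1-ty_j)$ to the product defining $K_\mu$. Therefore

$$
\psi_{\mu/\kappa}\frac{K_\kappa}{K_\mu}=\frac{\Delta(y^J)}{\Delta(y)}\prod_{j\in J}\Big(-t^{n+1}\,\frac{1-qy_j/L}{1-ty_j}\Big).\tag{11}
$$

Again the right side is zero if $\kappa'$ is not a partition.

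### Step 4. The interaction between the strips

Let $\epsilon_i,\delta_j\in\{0,1\}$ be the indicators of $i\in I$ and $j\in J$. Passing from $(\lambda,\mu)$ to $(\nu,\kappa)$ multiplies the factor $1-x_i/y_j$ in (8) by

$$
\frac{y_j-q^{-\epsilon_i}t^{-\delta_j}x_i}{y_j-x_i}.
$$

Here $q$ and $t$ have the opposite roles to those they have in $x^I$ and $y^J$. The following identity exchanges them. With $r_{ij}=(y_j-x_i/q)/(y_j-x_i/t)$,

$$
y_j-q^{-\epsilon_i}t^{-\delta_j}x_i=\big(y^J_j-x^I_i\big)\;r_{ij}^{\,\epsilon_i}\,(qr_{ij})^{-\delta_j}.\tag{12}
$$

Indeed, for $(\epsilon_i,\delta_j)=(0,0),(1,0),(0,1),(1,1)$, the right side is respectively

$$
y_j-x_i,\qquad y_j-x_i/q,\qquad y_j-x_i/t,\qquad y_j-x_i/(qt).
$$

Now combine (8), (10), (11) and (12). The factors $y^J_j-x^I_i$ join $\Delta(x^I)\Delta(y^J)$ to form $\Delta(x^I,y^J)$. The remaining factors attached to $i\in I$ multiply to $\alpha_i$. Those attached to $j\in J$ multiply to $-\beta_j$, since $t/(qr_{ij})=(ty_j-x_i)/(qy_j-x_i)$. So (7) becomes

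$$
M_{\lambda\mu}=\frac{N_{\lambda\mu}(u)}{\Delta(x,y)}\sum_{I,J}\Delta(x^I,y^J)\prod_{i\in I}(-v\alpha_i)\prod_{j\in J}(-w\beta_j).
$$

No denominator vanishes, because $q,t,u$ are indeterminates. By Steps 2 and 3, subsets that do not give partitions contribute zero, so we may sum over all $I$ and $J$. Finally, $\Delta(z_1,\dots,z_r)=\det(z_i^k)_{1\le i\le r,\,0\le k<r}$. The sum is therefore the expansion of the determinant in (3) by linearity in its rows. ∎

## 4. Proof of Theorem 2

**(a)** Set $w=0$ in (7), so that $\kappa=\mu$. The operator, the functions $Q_\lambda$, and the terms of (7) are all regular at $q=0$.

At $q=0$, the second product in (2) is $1$. In the first product only the last square of each row of $\mu$ contributes. Grouping rows by their length $j$ gives

$$
N_{\nu\mu}(u)\big|_{q=0}=\prod_{j\ge1}t^{\binom{\mu'_j-\nu'_j}2}\frac{(ut^{\nu'_j-\mu'_j+1};t)_{b_j}}{(t;t)_{b_j}}.
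$$

Vertical strips $\lambda/\nu$ correspond to independent choices of $k_j=\lambda'_j-\nu'_j\in\{0,\dots,a_j\}$. By [M, III (3.2)], $\psi'_{\lambda/\nu}|_{q=0}=\prod_j{a_j\brack k_j}$. Since $\nu'_j-\mu'_j=d_j-k_j$ and $\binom{k-d}2=\binom{d-k+1}2$, the sum (7) factors as stated.

**(b)** Set $u=t$ and $v=1$. Fix $j$ and write $a,b,d$ for $a_j,b_j,d_j$. Put $e=d_{j+1}=d-a+b$, and let $W_j$ be the $j$th factor in (a).

Suppose that $e\ge-1$. Then $(a-k)+(e+1)=b+d-k+1$ is nonnegative for $0\le k\le a$, and

$$
W_j=\sum_{k=0}^a(-1)^kt^{\binom{d-k+1}2}{a\brack k}{(a-k)+(e+1)\brack b}.
$$

The Gaussian Vandermonde identity gives

$$
{(a-k)+(e+1)\brack b}=\sum_st^{s(e+1-b+s)}{a-k\brack s}{e+1\brack b-s}.
$$

We have ${a\brack k}{a-k\brack s}={a\brack s}{a-s\brack k}$ and $\binom{d-k+1}2=\binom{d+1}2+\binom k2-dk$. So the Gaussian binomial theorem gives, for $0\le s\le a$,

$$
\sum_k(-1)^kt^{\binom{d-k+1}2}{a\brack k}{a-k\brack s}=t^{\binom{d+1}2}{a\brack s}(t^{-d};t)_{a-s}.
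$$

Substituting $r=d-a+s=e-b+s$, we obtain

$$
W_j=t^{\binom{d+1}2}\sum_{r=\max(-1,d-a)}^{\min(d,e)}t^{(r+1)(a-d+r)}{a\brack d-r}{e+1\brack r+1}(t^{-d};t)_{d-r}.
$$

There are three cases.

- If $d\le-2$, the sum is empty and $W_j=0$.
- If $d=-1$, only $r=-1$ occurs and $W_j=1$.
- If $d\ge0$, any term with $r=-1$ vanishes, because $(t^{-d};t)_{d+1}=0$. So $W_j=0$ if $e=-1$. If $e\ge0$, then $W_j=F(a,d,e)$, because
$$t^{\binom{d+1}2}(t^{-d};t)_{d-r}=t^{\binom{r+1}2}\prod_{s=r+1}^d(t^s-1).$$

Now suppose $\prod_jW_j\ne0$. Since $d_j=0$ for large $j$, downward induction using the first case shows that $d_j\ge-1$ for all $j$. By the third case, $d_{j+1}=-1$ forces $d_j=-1$. So there is a unique $i\ge1$ with $d_j=-1$ for $j<i$ and $d_j\ge0$ for $j\ge i$.

Conversely, for any $\mu$ of this form the three cases give $\prod_jW_j=\prod_{j\ge i}F(a_j,d_j,d_{j+1})$. Each sum defining one of these factors is nonempty, since $d,e\ge0$ and $d-a=e-b\le\min(d,e)$. All its terms are positive for $t>1$. ∎

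## 5. The dual operator and the KP hierarchy

**Proof of Theorem 3.** We have $B^*(z)=\big(\sum_k(-z)^ke_k\big)\Gamma_-[1/z]$. The branching and Pieri rules give

$$
D_{\lambda\mu}=\sum_{\nu\in\mathcal R}(-1)^{|\lambda/\nu|}\pi_\nu,\tag{13}
$$

where $\mathcal R$ is the set of $\nu$ such that $\lambda/\nu$ is a vertical strip and $\mu/\nu$ is a horizontal strip. If $\mathcal R$ is nonempty, it contains $\rho$. This proves the vanishing statement.

Assume $\rho\in\mathcal R$. For $\nu\in\mathcal R$, every square of $\rho/\nu$ lies in both strips and is therefore ambiguous. Conversely, an ambiguous square is a corner of $\rho$ whose row avoids $\lambda/\rho$ and whose column avoids $\mu/\rho$. Hence $\mathcal R$ consists of the partitions $\rho\setminus S$, where $S$ is an arbitrary set of ambiguous squares.

By (5), $\pi_{\rho\setminus S}$ is a product of nonzero factors indexed by the squares $s\in\rho$. The factor at $s$ depends only on whether $S$ meets the row of $s$ and whether it meets the column of $s$. So it depends on at most two ambiguous squares.

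For each pair of ambiguous squares $\sigma,\sigma'$, with $\sigma$ northeast of $\sigma'$, exactly one factor involves both. It belongs to the square $s$ in the row of $\sigma$ and the column of $\sigma'$. Let $a,l\ge1$ be the arm and leg of $s$ in $\rho$, so that $q^at^l=\chi_\sigma/\chi_{\sigma'}$. Let $\epsilon,\epsilon'$ be the indicators of $\sigma\in S$ and $\sigma'\in S$. By (5), the factor is

$$
f(\epsilon,\epsilon')=\Big(\frac{b(a-\epsilon,l)}{b_\mu(s)}\Big)^{1-\epsilon'}\Big(\frac{b_\lambda(s)}{b(a,l-\epsilon')}\Big)^{1-\epsilon}.
$$

Consequently

$$
\frac{f(1,1)f(0,0)}{f(1,0)f(0,1)}=\frac{b(a,l-1)}{b(a-1,l)}
=\frac{qt(\chi_\sigma-\chi_{\sigma'})^2}{(t\chi_\sigma-q\chi_{\sigma'})(q\chi_\sigma-t\chi_{\sigma'})}=:E_{\sigma\sigma'} .
$$

Multiplying over all $s\in\rho$, and then applying Cauchy's determinant formula, gives

$$
\frac{\pi_{\rho\setminus S}}{\pi_\rho}
=\prod_{\sigma\in S}\frac{\pi_{\rho\setminus\sigma}}{\pi_\rho}\prod_{\{\sigma,\sigma'\}\subseteq S}E_{\sigma\sigma'}
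=\det\Big(\frac{\pi_{\rho\setminus\sigma}}{\pi_\rho}\cdot\frac{(t-q)\chi_\sigma}{t\chi_\sigma-q\chi_{\sigma'}}\Big)_{\sigma,\sigma'\in S}.
$$

Insert this in (13) and use the principal minor expansion $\det(1-C)=\sum_S(-1)^{|S|}\det C_{S,S}$. ∎

**Proof of Corollary 4.** As in [CG, §5], $\tau$ is a KP $\tau$-function exactly when

$$
[z^{-1}]\;B(z)\tau\otimes B^*(z)\tau=0 .
$$

Expand the first factor using $P_\lambda=\langle P_\lambda,P_\lambda\rangle_{q,t}\,Q_\lambda$ and (2) with $u=q$. Expand the second using Theorem 3. The coefficient of $Q_\gamma\otimes P_\theta$ is the stated sum. ∎
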